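\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{A short construction of the Enskog process\\ for hard and soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract:}
The Enskog process describes a typical particle of a moderately dense gas. Friesen, R\"udiger and Sundar obtained it, for hard and soft potentials without angular cut-off, as a limit of particle systems with binary collisions. We give a short proof of their theorem. We discard the initial configurations of atypically large energy and follow two particles drawn at random. One moment lemma then serves both the particle system and its limit, and no uniqueness theorem or coupling of collision angles is needed. The argument also lowers the assumptions on the initial distribution. In the critical case, a fourth moment replaces a Gaussian one.
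\end{quote}

\section{Introduction}

\subsection{The Boltzmann-Enskog equation}
Consider a gas in $\R^d$, $d\ge3$, whose particles move freely between elastic collisions. A collision with direction $\omega\in S^{d-1}$ turns the velocities $v,u$ into
\[
 v^\star=v+((u-v)\cdot\omega)\,\omega,\qquad u^\star=u-((u-v)\cdot\omega)\,\omega .
\]
The Enskog equation for the density $f_t(r,v)$ of particles with position $r$ and velocity $v$ reads
\[
 \partial_tf_t+v\cdot\nabla_rf_t=\int_{\R^{2d}}\int_{S^{d-1}}\big(f_t(r,v^\star)f_t(q,u^\star)-f_t(r,v)f_t(q,u)\big)\beta(r-q)B(|v-u|,\omega)\,d\omega\,du\,dq .
\]

\subsection{The collision kernel and the function $\beta$}
For inverse power forces, $B$ is the product of $|v-u|^\gamma$ and a function of the deflection angle with a non-integrable singularity at zero. The potential is called hard if $\gamma>0$ and soft if $\gamma<0$, see Villani \cite{V02}. The function $\beta$ sets the range of the collisions. A constant $\beta$ leads to the space-homogeneous Boltzmann equation, and a Dirac mass formally gives the classical one. We take $\beta$ bounded and continuous. Models of this kind were studied by Povzner \cite{P62}.

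\subsection{The Enskog process}
Tanaka \cite{T78} associated a jump process with the space-homogeneous equation for $\gamma=0$, and Horowitz and Karandikar \cite{HK90} derived it from a particle system. For hard spheres, Sznitman \cite{S84} obtained the particle approximation by tightness and a nonlinear martingale problem. Fournier and Mischler \cite{FM26} recently used his strategy for moderately soft potentials.

The Enskog process was introduced by Albeverio, R\"udiger and Sundar \cite{ARS17}. Friesen, R\"udiger and Sundar \cite{FRS} constructed it for all $\gamma\in(-1,2]$ as a limit of particle systems. Later works concern uniqueness \cite{FRS20}, a construction of flows by the sewing lemma \cite{AB21}, and densities \cite{ERS24}. The last of these takes the theorem of \cite{FRS} as an input, and we know of no other proof of that theorem in its full range. The present work gives
\begin{enumerate}
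 \item[(i)] a short proof of the main result of \cite{FRS}, namely Theorems 3.1--3.3 there, including the moment bounds;
 \item[(ii)] the same conclusion under weaker assumptions on the initial distribution.
\end{enumerate}
Like \cite{FRS}, we follow Sznitman's strategy. Section~\ref{sec:idea} explains which parts of the earlier proof become unnecessary. Besides basic stochastic calculus and weak convergence we use three textbook theorems, stated in the Appendix. Versions of all three are also used in \cite{FRS}.

\section{Preliminaries}

\subsection{Parameterization of binary collisions}
Points of $\R^{2d}$ are written $x=(r,v)$ and $y=(q,u)$. For $w\in\R^d\setminus\{0\}$ fix a linear isometry $O_w:\R^{d-1}\to w^\perp$, measurable in $w$. For $\xi\in S^{d-2}$ put $\Gamma(w,\xi)=|w|O_w\xi$ and $\Gamma(0,\xi)=0$. As in \cite{T78,FRS}, collisions are indexed by $(\theta,\xi)\in\Xi=(0,\pi]\times S^{d-2}$ through $v^\star=v+\alpha$ and $u^\star=u-\alpha$, where
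\[
 \alpha=\alpha(v,u,\theta,\xi)=\sin^2(\theta/2)\,(u-v)+\tfrac12\sin\theta\;\Gamma(u-v,\xi).
\]
Expanding the squares gives
\begin{gather}
 |\alpha|=|u-v|\sin(\theta/2),\qquad |v^\star|^2+|u^\star|^2=|v|^2+|u|^2,\label{eq:energy}\\
 |v^\star|^2=\cos^2(\theta/2)\,|v|^2+\sin^2(\theta/2)\,|u|^2+\sin\theta\;v\cdot\Gamma(u-v,\xi).\label{eq:share}
\end{gather}

\subsection{Assumptions}
We suppose that $B\,d\omega=\sigma(|v-u|)Q(d\theta)d\xi$, where $d\xi$ is the surface measure and $\int\theta\,Q(d\theta)<\infty$. The function $\sigma\ge0$ is continuous on $(0,\infty)$, and for some $\gamma\in(-1,2]$
\[
 \sigma(z)\le c_\sigma z^\gamma\quad\text{if }\gamma\le0,\qquad
 \sigma(z)\le c_\sigma(1+z^2)^{\gamma/2}\quad\text{if }\gamma>0 .
\]
Since $\alpha=0$ for $u=v$, we may set $\sigma(0)=0$. The function $\beta:\R^d\to[0,1]$ is continuous and even. The assumptions of \cite{FRS} imply these.

Let $K(x,y;dh)$ be the image of $\sigma(|v-u|)\beta(r-q)Q(d\theta)d\xi$ under $h=\alpha(v,u,\theta,\xi)$. The surface measure is invariant under orthogonal maps. Hence $K$ does not depend on the choice of the $O_w$, and
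\begin{equation}\label{eq:sym}
 K(y,x;\cdot)\text{ is the image of }K(x,y;\cdot)\text{ under }h\mapsto-h .
\end{equation}
By \eqref{eq:energy} and $\gamma>-1$,
\begin{equation}\label{eq:K}
 \int|h|\,K(x,y;dh)\le C|u-v|\,\sigma(|u-v|)\le C(1+|v|+|u|)^{1+\gamma}.
\end{equation}

\subsection{The Enskog process}
Put $\gamma^+=\max\{\gamma,0\}$ and $\widehat\alpha(x,y,\theta,\xi,z)=\alpha(v,u,\theta,\xi)\mathbf 1_{\{z\le\sigma(|v-u|)\beta(r-q)\}}$ for $z\ge0$. The following notion is that of \cite{FRS}.

\begin{Definition}\label{def}
An adapted c\`adl\`ag process $X=(R,V)$ on a stochastic basis is an \emph{Enskog process} if $t\mapsto\E|V_t|^{1+\gamma^+}$ is locally integrable and
\begin{equation}\label{eq:enskog}
 R_t=R_0+\int_0^tV_s\,ds,\qquad
 V_t=V_0+\int_0^t\!\int_{\Xi\times\mathcal X\times\R_+}\widehat\alpha(X_{s-},y_s(\eta),\theta,\xi,z)\,dN(s,\theta,\xi,\eta,z).
\end{equation}
Here $(y_t)$ is a c\`adl\`ag process on some probability space $(\mathcal X,d\eta)$ with the same time-marginals as $X$, and $N$ is a Poisson random measure with compensator $ds\,Q(d\theta)\,d\xi\,d\eta\,dz$.
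\end{Definition}

The associated operator acts on $\psi\in C^1_c(\R^{2d})$ by
\[
 \A\psi(x,y)=v\cdot\nabla_r\psi(x)+\int\big(\psi(r,v+h)-\psi(r,v)\big)K(x,y;dh).
\]
By \eqref{eq:K},
\begin{equation}\label{eq:A}
 |\A\psi(x,y)|\le C\|\nabla\psi\|_\infty(1+|v|+|u|)^{1+\gamma^+}.
\end{equation}

\section{Discussion of the main result}

\subsection{The result}
Fix a probability measure $\mu_0$ on $\R^{2d}$ and set $M_p=1+\int|v|^p\,d\mu_0$. For a configuration $\bx=(x^1,\dots,x^n)\in\R^{2dn}$, let $\bx^{kj,h}$ be obtained by adding $h$ to $v^k$ and subtracting it from $v^j$. For $F\in C^1_c(\R^{2dn})$ put
\[
 LF(\bx)=\sum_{k=1}^nv^k\cdot\nabla_{r^k}F(\bx)+\frac1{2n}\sum_{k,j=1}^n\int\big(F(\bx^{kj,h})-F(\bx)\big)K(x^k,x^j;dh).
\]
This is the generator used in \cite{FRS}. An \emph{$n$-particle system} is any c\`adl\`ag solution $\bX=(X^1,\dots,X^n)$, $X^k=(R^k,V^k)$, of the martingale problem for $L$ with initial law $\mu_0^{\otimes n}$. Its empirical measure
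\[
 \mu^{(n)}=\frac1n\sum_{k=1}^n\delta_{X^k}
\]
is a random probability measure on the Skorokhod space $D=D(\R_+;\R^{2d})$. Let $\pi^{(n)}$ be the law of $\mu^{(n)}$.

\begin{Theorem}\label{main}
Suppose that $M_{p_0}<\infty$, where
\[
 p_0>1\ \text{ if }\gamma\in(-1,0],\qquad p_0=2\ \text{ if }\gamma\in(0,1),\qquad p_0=4\ \text{ if }\gamma\in[1,2].
\]
Then $n$-particle systems exist for all $n\ge2$, and for any choice of them $(\pi^{(n)})_{n\ge2}$ is tight. If $\pi$ is a limit point, then $\pi$-almost every $\nu$ is the law of an Enskog process $(R,V)$ with initial distribution $\mu_0$ that satisfies the following bounds for all $t\ge0$.
\begin{enumerate}
 \item[(a)] If $\gamma\le0$ and $p>1$, then
 \[
  \E\sup_{s\le t}|V_s|^p\le\begin{cases}2M_p+C_p\,t^{p/|\gamma|},&\gamma<0,\\ M_p\,e^{C_pt},&\gamma=0.\end{cases}
 \]
 \item[(b)] If $0\le\gamma<2$, then
 \begin{align*}
  \E|V_t|^p&\le C_p\,M_{\frac{2(p-\gamma)}{2-\gamma}}\big(1+t^{\frac{p-2}{2-\gamma}}\big)&&\text{for }p\ge4,\\
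  \E\sup_{s\le t}|V_s|^p&\le C_p\,M_{\frac{2p}{2-\gamma}}\big(1+t^{\frac{p}{2-\gamma}}\big)&&\text{for }p+\gamma\ge4 .
 \end{align*}
 \item[(c)] If $\gamma=2$, $p\ge2$ and $M_{p+4}<\infty$, then $\E\sup_{s\le t}|V_s|^p\le C_pM_{p+2}\,e^{C_pM_2t}$.
\end{enumerate}
The constants $C_p$ depend only on $p,d,\gamma,c_\sigma$ and $Q$.
\end{Theorem}

\begin{Remark}
Theorem~\ref{main} contains Theorems 3.1--3.3 of \cite{FRS}. Those theorems assume a positive moment in $r$. In $v$ they assume a moment of order $2+\gamma>1$ if $\gamma\le0$, a moment of order $\frac2{2-\gamma}\max\{4,1+2\gamma\}>4$ if $0<\gamma<2$, and a Gaussian moment if $\gamma=2$.

Their bounds are (a) for $p\ge2+\gamma$, the finiteness in (c), and weaker forms of (b). In their version of the first line of (b), the order of the moment and the exponent of $t$ are both $\frac{2p}{2-\gamma}$. In the second line they are $\frac{2p+\gamma}{2-\gamma}$ and $\frac{2p+2}{2-\gamma}$. The first line is printed in \cite{FRS} with the factor $t^{2p/(2-\gamma)}$. As the case $t=0$ shows, this has to be read as $1+t^{2p/(2-\gamma)}$.

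Uniqueness in law of the $n$-particle system is a separate statement of \cite{FRS} (Theorem 5.1 there). We neither use nor reprove it, since Theorem~\ref{main} holds for every solution.
\end{Remark}

\subsection{Some notation}
Paths in $D$ are also denoted by $x$ and $y$, and $\nu_t$ is the time-marginal of a probability measure $\nu$ on $D$. A convergent sequence in $D$ is locally uniformly bounded, and it converges at time $0$ and at all but countably many times. Hence $x\mapsto x_0$ is continuous, and for continuous $f$ and $0\le a<b<\infty$,
\begin{equation}\label{eq:cont}
 (x,y)\longmapsto\int_a^bf(t,x_t,y_t)\,dt\quad\text{is continuous on }D\times D.
\end{equation}
Constants $C$ may change from line to line but never depend on $n$.

\subsection{Main idea of proof}\label{sec:idea}

\textbf{Step 1.} \emph{Discard large energies.} Given the initial configuration, the moments obey a linear integral inequality whose coefficient is the energy per particle. In \cite{FRS} the resulting bound is averaged over all initial configurations, which for $\gamma=2$ requires a Gaussian moment. But an event of vanishing probability does not affect convergence in law. We may therefore assume that the energy per particle is at most $M_2$, and Gronwall's lemma then treats all hard potentials at once. For the homogeneous Kac system, moment estimates under an almost sure energy bound appear in \cite[Lemma 5.3]{MM13}, and conditional ones in \cite{CF18}.

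\textbf{Step 2.} \emph{Draw two particles at random.} Two independent samples from $\mu^{(n)}$ have a symmetric joint law, whether or not the system is exchangeable. In \cite{FRS} exchangeability comes from uniqueness, which rests on localization and on Tanaka's coupling of collision angles. None of this is needed here. Two samples from the law of an Enskog process obey the same jump formula. So the moment lemma applies a second time and gives the bounds for almost every limit $\nu$, not just on average over $\nu$.

\textbf{Step 3.} \emph{Use the kernel $K$.} It does not depend on the frame $O_w$, so its continuity needs no coupling either. The only Povzner inequality we need follows from one Taylor expansion.

\textbf{Step 4.} \emph{Average the martingale problem in time.} By \eqref{eq:cont}, this standard device expresses the martingale problem through continuous functions of two paths, with no exceptional times. The single estimate \eqref{eq:Z} then gives both tightness and the identification of the limit.

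\subsection{Structure of the work}
Section 4 contains the two facts on $K$. The particle system is constructed and conditioned in Section 5, and the moment lemma is proved in Section 6. Section 7 completes the proof of Theorem~\ref{main}.

\section{Two analytic properties of the collision kernel}

\begin{Lemma}\label{lem:cont}
Let $f:\R^m\times\R^d\to\R$ be continuous with $|f(\zeta,h)|\le C|h|$. Then $\int f(\zeta,h)K(x,y;dh)$ is continuous in $(\zeta,x,y)$. In particular, $\A\psi$ and $LF$ are continuous for $\psi,F\in C_c^1$.
\end{Lemma}
\begin{proof}
At points with $u=v$ use \eqref{eq:K} and the fact that $z\sigma(z)\to0$ as $z\to0$. Near a point with $w=u-v\ne0$ we may compute $K$ with isometries $O_w$ that are continuous in $w$, obtained by the Gram--Schmidt procedure. Then $\alpha$ is continuous in $(v,u)$ and $|\alpha|\le\theta|w|$, so dominated convergence applies.
\end{proof}

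The next lemma is a weak form of Povzner's inequality \cite{P62}. The use of convexity for such estimates is classical, see \cite{MW99,LM12} for sharper forms.

\begin{Lemma}\label{lem:povzner}
For $\gamma\ge0$ and $p\ge4$,
\[
 \int\big(|v+h|^p+|u-h|^p-|v|^p-|u|^p\big)K(x,y;dh)\le C_p|u|^2\big(1+|v|^{p+\gamma-2}\big)+C_p|v|^2\big(1+|u|^{p+\gamma-2}\big).
\]
\end{Lemma}
\begin{proof}
The integral converges absolutely by \eqref{eq:K}, as $|h|\le|u-v|$. Let $S=|v|^2+|u|^2$ and $\Phi(a)=a^{p/2}+(S-a)^{p/2}$ on $[0,S]$, so that $0\le\Phi''\le C_pS^{p/2-2}$. By \eqref{eq:energy} and \eqref{eq:share} the integrand equals $\Phi(a+b)-\Phi(|v|^2)$, where $a$ lies between $|v|^2$ and $|u|^2$ and $b=\sin\theta\;v\cdot\Gamma$. Since $\Phi$ is convex and $\Phi(|u|^2)=\Phi(|v|^2)$, we have $\Phi(a)\le\Phi(|v|^2)$. Taylor's formula gives
\[
 \Phi(a+b)-\Phi(|v|^2)\le\Phi'(a)\,b+C_pS^{p/2-2}\,b^2 .
\]
The first term on the right is odd in $\xi$, so its $d\xi$-integral vanishes. As $v\cdot\Gamma=u\cdot\Gamma$, we have $|b|\le\theta\min\{|u|,|v|\}\,|u-v|\le2\theta|u||v|$. Integrating first in $\xi$ and then in $\theta$, we bound the left-hand side of the lemma by $C_p|u|^2|v|^2(1+|u|+|v|)^{p+\gamma-4}$. The claim follows by distinguishing $|u|\le|v|$ and $|v|\le|u|$.
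\end{proof}

\section{The interacting particle system}

Let $E=\{1,\dots,n\}^2\times\Xi\times\R_+$ carry the measure $\lambda=\frac1{2n}\sum_{k,j}\delta_{(k,j)}\otimes Q(d\theta)\,d\xi\,dz$. For $e=(k,j,\theta,\xi,z)$ put $c(\bx,e)=\bx^{kj,h}-\bx$ with $h=\widehat\alpha(x^k,x^j,\theta,\xi,z)$. Let $b(\bx)=((v^1,0),\dots,(v^n,0))$.

\begin{Proposition}\label{prop:system}
For each $n\ge2$ there is an $n$-particle system. Every $n$-particle system can be realized as a solution of
\begin{equation}\label{eq:system}
 \bX_t=\bX_0+\int_0^tb(\bX_s)\,ds+\int_0^t\!\int_Ec(\bX_{s-},e)\,N(ds,de),
\end{equation}
where $N$ is an $(\F_t)$-Poisson random measure with compensator $ds\,\lambda(de)$. The energy $\sum_k|V^k_t|^2$ is almost surely constant in $t$.
\end{Proposition}
\begin{proof}
For existence we check the hypotheses of Theorem~\ref{thm:EK}, much as in \cite{FRS}. Collisions preserve the Euclidean norm $|\bx|$. Together with Lemma~\ref{lem:cont}, this shows that $L$ maps $C_c^1$ into $C_c$. Clearly $LF\le0$ at a maximum point of $F$. Take $\chi\in C_c^1(\R)$ with $\chi(0)=1$ and let $F_i(\bx)=\chi(|\bx|^2/i)$. Then $F_i\to1$ and
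\[
 |LF_i(\bx)|=\frac2i\,\Big|\chi'(|\bx|^2/i)\sum_kr^k\cdot v^k\Big|\le\frac{|\bx|^2}i\,\big|\chi'(|\bx|^2/i)\big|\longrightarrow0,
\]
both boundedly and pointwise. This proves existence. Equation \eqref{eq:system} follows from Theorem~\ref{thm:rep} and \eqref{eq:K}. The velocities have locally finite variation and change only by jumps, and each jump preserves the energy by \eqref{eq:energy}.
\end{proof}

Now consider the event
\[
 G_n=\Big\{\frac1n\sum_{k=1}^n|V_0^k|^2\le M_2\Big\}\in\F_0 .
\]
If $M_2=\infty$, it is the whole space. Otherwise $M_2$ exceeds $\E|V_0^k|^2$ by one. Then $\Pr(G_n)\ge1/M_2$ by Markov's inequality, and $\Pr(G_n)\to1$ by the law of large numbers. Conditioning on $G_n$ changes $\pi^{(n)}$ by $o(1)$ in total variation, so it affects neither tightness nor the limit points. It also preserves \eqref{eq:system}, because $G_n\in\F_0$.

\emph{From now on the particle systems are conditioned on $G_n$.} The law of each $X_0^k$ is then at most $C\mu_0$, we still have $\mu_0^{(n)}\to\mu_0$ in probability, and almost surely
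\begin{equation}\label{eq:bound}
 \int|v|^2\,d\mu^{(n)}_t\le M_2\qquad\text{for all }t\ge0 .
\end{equation}

\section{Moment estimates}

\subsection{The general moment inequalities}
Let $\rho$ be either $\mu^{(n)}$ or the law of an Enskog process. Given $\rho$, let $X=(R,V)$ and $Y$ be independent paths with law $\rho$, and let $U$ be the velocity of $Y$. For $\rho=\mu^{(n)}$ this means $X=X^I$ and $Y=X^J$, where $I,J$ are uniform indices, independent of each other and of the system.

In both cases $(X,Y)$ has the same law as $(Y,X)$, and $V_t-V_0$ is the absolutely convergent sum of the jumps of $V$ up to time $t$. Moreover,
\begin{equation}\label{eq:jump}
 \E\sum_{t>0}f_t(\Delta V_t)=\E\int_0^\infty\!\!\int f_t(h)\,K(X_t,Y_t;dh)\,dt
\end{equation}
for every $f\ge0$ that is predictable for the filtration of $X$ and satisfies $f_t(0)=0$. For an Enskog process this is the compensation formula for \eqref{eq:enskog}. In \eqref{eq:system}, by \eqref{eq:sym}, the marks $(k,j)$ and $(j,k)$ each contribute $\frac1{2n}K(X^k_t,X^j_t;dh)\,dt$ to the compensator of the jumps of $V^k$. Summing over $j$ and averaging over $k$ gives \eqref{eq:jump}.

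Put
\[
 m_p(t)=1+\E|V_t|^p,\qquad m_p^*(t)=1+\E\sup_{s\le t}|V_s|^p .
\]
By H\"older's inequality, $m_p$ is log-convex in $p$, and $m_a\le2m_p^{a/p}\le2m_p$ for $0<a\le p$. The same holds for $M_p$.

\begin{Lemma}\label{lem:mom}
The following assertions hold.
\begin{enumerate}
 \item[(a)] For $p>1$ we have $m_p^*(t)\le m_p(0)+C_p\int_0^tm_{p+\gamma}(s)\,ds$.
 \item[(b)] Let $\gamma\ge0$ and $p\ge4$. Suppose that $m_{p+\gamma}$ is locally integrable and that almost surely $\int|v|^2\,d\rho_t\le M_2$ for almost every $t$. Then
 \[
  m_p(t)\le m_p(0)+C_pM_2\int_0^tm_{p+\gamma-2}(s)\,ds .
 \]
\end{enumerate}
\end{Lemma}
\begin{proof}
We may assume $m_p(0)<\infty$. Since $|\cdot|^p$ is of class $C^1$,
\begin{equation}\label{eq:sum}
 |V_t|^p=|V_0|^p+\sum_{0<s\le t}\big(|V_s|^p-|V_{s-}|^p\big).
\end{equation}
By \eqref{eq:energy} we have $|v^\star|\le|v|+|u|$. The mean value theorem and \eqref{eq:K} therefore give
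\[
 \int\big||v+h|^p-|v|^p\big|\,K(x,y;dh)\le C_p(1+|v|+|u|)^{p+\gamma}.
\]
Taking absolute values in \eqref{eq:sum} and using \eqref{eq:jump} proves (a).

Under the assumptions of (b), the same bound allows us to apply \eqref{eq:jump} to \eqref{eq:sum} without absolute values. Exchanging $X$ and $Y$ and using \eqref{eq:sym}, we obtain
\[
 m_p(t)-m_p(0)=\frac12\int_0^t\E\int\big(|V_s+h|^p+|U_s-h|^p-|V_s|^p-|U_s|^p\big)K(X_s,Y_s;dh)\,ds .
\]
By Lemma~\ref{lem:povzner} and symmetry, this is at most $C_p\int_0^t\E\big[|U_s|^2(1+|V_s|^{p+\gamma-2})\big]ds$. It remains to note that $\E(|U_s|^2\mid\rho,X)=\int|v|^2\,d\rho_s\le M_2$.
\end{proof}

\subsection{Bounds uniform in the number of particles}
Call $p$ \emph{admissible} if $M_p<\infty$ and, in addition, $p>1$ in the case $\gamma\le0$, or $p\in\{2\}\cup[4,\infty)$ in the case $\gamma>0$. Thus $p_0$ is admissible.

\begin{Proposition}\label{prop:mom}
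Let $\rho=\mu^{(n)}$. Then $\sup_n\sup_{t\le T}m_p(t)<\infty$ for all admissible $p$ and all $T>0$.
\end{Proposition}
\begin{proof}
The case $p=2$ is \eqref{eq:bound}. In the other cases we have $m_p(0)\le CM_p$, and conservation of energy gives $|V_t|\le\sum_k|V^k_0|$. So for fixed $n$ the function $m_p$ is bounded. If $\gamma>0$, then $V$ itself is bounded, by \eqref{eq:bound}. Apply Lemma~\ref{lem:mom}(a) if $\gamma\le0$ and Lemma~\ref{lem:mom}(b) if $0<\gamma\le2$. Either way $m_p(t)\le m_p(0)+C\int_0^tm_p(s)\,ds$, and Gronwall's lemma concludes.
\end{proof}

\section{Particle approximation}

Let $X,Y$ be the two samples from $\mu^{(n)}$. Put $Z_t=(1+|V_t|+|U_t|)^{1+\gamma^+}$ and $\ell=p_0/(1+\gamma^+)$. Then $\ell>1$, and Proposition~\ref{prop:mom} gives
\begin{equation}\label{eq:Z}
 \sup_n\E\int_0^TZ_t^\ell\,dt<\infty,\qquad T>0 .
\end{equation}

\subsection{Tightness}

\begin{Proposition}\label{prop:tight}
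The sequence $(\pi^{(n)})$ is tight. If $\pi$ is a limit point, then $\pi$-almost every $\nu$ has the following properties:
\begin{enumerate}
 \item[(i)] $\nu_0=\mu_0$;
 \item[(ii)] $\int|v|^2\,d\nu_t\le M_2$ for almost every $t$;
 \item[(iii)] $t\mapsto\int|v|^p\,d\nu_t$ is locally integrable for every admissible $p$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\tau\le\tau'\le T$ be stopping times of $X$ with $\tau'-\tau\le\delta$. By \eqref{eq:jump}, \eqref{eq:K}, H\"older's inequality and \eqref{eq:Z},
\[
 \E\sup_{\tau\le t\le\tau'}|X_t-X_\tau|\le\E\Big(\int_\tau^{\tau'}|V_t|\,dt+\sum_{\tau<t\le\tau'}|\Delta V_t|\Big)\le C\,\E\int_\tau^{\tau'}Z_t\,dt\le C_T\,\delta^{1-1/\ell}.
\]
This includes the case $\tau=0$, $\tau'=\delta=T$, and the law of $X_0$ is at most $C\mu_0$. By Theorem~\ref{thm:aldous} the laws $\E\mu^{(n)}$ of $X$ are tight.

We pass to $\pi^{(n)}$ as in \cite[Proposition 2.2]{S91}. Given $\varepsilon>0$, choose compact sets $D_i\subset D$ with $\E\mu^{(n)}(D_i^c)\le\varepsilon4^{-i}$ for all $n$. The set $\{\nu:\nu(D_i^c)\le2^{-i}\text{ for all }i\ge1\}$ is compact, and by Markov's inequality its $\pi^{(n)}$-measure is at least $1-\varepsilon$.

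Property (i) holds because $\nu\mapsto\nu_0$ is continuous. By \eqref{eq:cont}, the maps $\nu\mapsto\int_a^b\!\int|v|^p\,d\nu_t\,dt$ are lower semicontinuous. Hence the set of $\nu$ with $\int_a^b\!\int|v|^2\,d\nu_t\,dt\le(b-a)M_2$ for all $a<b$ is closed. It has full measure by \eqref{eq:bound}, which proves (ii). For admissible $p$, lower semicontinuity and Proposition~\ref{prop:mom} show that these maps are $\pi$-integrable. This proves (iii), since by monotonicity countably many orders $p$ and time intervals suffice.
\end{proof}

\subsection{Convergence of martingale problems}
Fix a limit point $\pi$ and pass to a subsequence along which $\pi^{(n)}\to\pi$.

\begin{Proposition}\label{prop:mart}
For $\pi$-almost every $\nu$ and all $\psi\in C_c^1(\R^{2d})$, the process
\[
 \mathcal M_t(x)=\psi(x_t)-\int_0^t\!\int_D\A\psi(x_s,y_s)\,\nu(dy)\,ds
\]
is a martingale under $\nu$.
\end{Proposition}
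\begin{proof}
Fix rationals $0<s<T$. Let $\mathcal C_s$ consist of the constant $1$ and all finite products of functions $x\mapsto\arctan\int_0^ax_t^{(i)}dt$, where $a\le s$ is rational and $x^{(i)}$ is a coordinate of $x$. This is a countable multiplicative class of bounded continuous functions on $D$. It generates the same $\sigma$-field as $(x_t)_{t<s}$. For $g\in\mathcal C_s$, $\varphi\in C_c^1((s,T))$ and $\psi\in C_c^1(\R^{2d})$ define
\[
 H(x,y)=g(x)\int_0^T\big(\varphi'(t)\psi(x_t)+\varphi(t)\A\psi(x_t,y_t)\big)dt,\qquad \overline H(\nu)=\int H\,d(\nu\otimes\nu).
\]

\textit{Step 1: $\overline H(\mu^{(n)})\to0$ in $L^2$.} Apply It\^o's formula to $\varphi(t)\psi(X^l_t)$, which vanishes at times $0$ and $T$. Multiply by $g(X^l)$ and average over $l$. With $\widetilde N$ the compensated measure and $c^l$ the $l$-th component of $c$, this gives
\[
 \overline H(\mu^{(n)})=-\int_s^T\!\!\int_E\frac{\varphi(t)}n\sum_{l=1}^ng(X^l)\Big(\psi\big(X^l_{t-}+c^l(\bX_{t-},e)\big)-\psi(X^l_{t-})\Big)\widetilde N(dt,de).
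\]
The integrand is predictable because $g(X^l)$ is $\F_s$-measurable. At $e=(k,j,\theta,\xi,z)$ only $l=k$ and $l=j$ contribute. As $\psi$ is bounded and Lipschitz, the square of the integrand is at most $Cn^{-2}|\widehat\alpha(X^k_{t-},X^j_{t-},\theta,\xi,z)|$. The It\^o isometry, \eqref{eq:K} and \eqref{eq:Z} yield
\[
 \E\,\overline H(\mu^{(n)})^2\le\frac C{n^3}\sum_{k,j=1}^n\E\int_0^T\!\!\int|h|\,K(X^k_t,X^j_t;dh)\,dt\le\frac Cn\,\E\int_0^TZ_t\,dt\le\frac Cn .
\]

\textit{Step 2: $\overline H=0$ $\pi$-almost everywhere.} The function $H$ is continuous by Lemma~\ref{lem:cont} and \eqref{eq:cont}. By \eqref{eq:A} and \eqref{eq:Z},
\[
 \iint|H|^\ell\,d(\nu\otimes\nu)\,\pi^{(n)}(d\nu)=\E|H(X,Y)|^\ell\le C,
\]
and by lower semicontinuity the same bound holds for $\pi$. Truncating $H$ at $\pm A$ makes $\overline H$ bounded and continuous. It changes the integral of $|\overline H|$ under $\pi^{(n)}$ or $\pi$ by at most $CA^{1-\ell}$. Letting $n\to\infty$ and then $A\to\infty$, we get $\int|\overline H|\,d\pi=\lim_n\E|\overline H(\mu^{(n)})|=0$.

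\textit{Step 3: the martingale property.} Let $\nu$ satisfy Proposition~\ref{prop:tight}(iii). By \eqref{eq:A}, $\sup_{t\le T}|\mathcal M_t|$ is $\nu$-integrable, and $\overline H(\nu)$ is continuous in $(\varphi,\psi)$ for the $C^1$ norms. The spaces $C_c^1$ are separable for these norms. So outside one $\pi$-null set, $\overline H(\nu)=0$ for all choices of $s,T,g,\varphi,\psi$. After an integration by parts this reads
\[
 \int_s^T\varphi'(t)\,\E_\nu(g\mathcal M_t)\,dt=0 .
\]
The right-continuous function $t\mapsto\E_\nu(g\mathcal M_t)$ is therefore constant on $(s,\infty)$. By the monotone class theorem this extends to all bounded measurable functions $g$ of $(x_t)_{t<s}$. If $g$ is a bounded measurable function of $(x_t)_{t\le t_0}$, let $s\downarrow t_0$. By right-continuity, $\E_\nu(g\mathcal M_t)$ is constant on $[t_0,\infty)$.
\end{proof}

\subsection{From the martingale problem to the Enskog process}

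\begin{proof}[Proof of Theorem~\ref{main}]
Existence of the particle systems and tightness have been proved. Let $\nu$ be as in Propositions~\ref{prop:tight} and~\ref{prop:mart}. Take $(\mathcal X,d\eta)=(D,\nu)$ with the coordinate process $(y_t)$. Apply Theorem~\ref{thm:rep} with drift $(v,0)$, jump coefficient $(0,\widehat\alpha(x,y_t(\eta),\theta,\xi,z))$ and measure $Q(d\theta)\,d\xi\,d\eta\,dz$. Its integrability hypothesis holds by \eqref{eq:K} and Proposition~\ref{prop:tight}(iii), since $p_0>1+\gamma^+$. So does the moment condition of Definition~\ref{def}. Thus $\nu$ is the law of an Enskog process with initial distribution $\mu_0$.

For the bounds we apply Lemma~\ref{lem:mom} with $\rho=\nu$, so that $m_p(0)=M_p$. We may assume that the right-hand sides in Theorem~\ref{main} are finite. We use the following fact, valid for $0<\kappa\le1$, $A,B\ge0$ and $0<z<\infty$:
\begin{equation}\label{eq:elem}
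 z\le A+Bz^{1-\kappa}\quad\Longrightarrow\quad z\le2A+(2B)^{1/\kappa}.
\end{equation}
Indeed, one of $A$ and $Bz^{1-\kappa}$ is at least $z/2$.

(a) By Proposition~\ref{prop:tight}(iii) and Lemma~\ref{lem:mom}(a), $m_p^*$ is finite and
\[
 m^*_p(t)\le M_p+C_p\int_0^tm_p^*(s)^{1-|\gamma|/p}\,ds .
\]
If $\gamma=0$, use Gronwall's lemma. If $\gamma<0$, use \eqref{eq:elem} with $z=m_p^*(t)$ and $\kappa=|\gamma|/p$.

(b) Let $p\ge4$, and put $\kappa=\frac{2-\gamma}{p-2}\in(0,1]$ and $\bar p=2+\frac2\kappa=\frac{2(p-\gamma)}{2-\gamma}$. We have
\[
 \bar p-(p+\gamma)=\frac{\gamma(p+\gamma-4)}{2-\gamma}\ge0,
\]
so $p+\gamma$ is admissible. By Proposition~\ref{prop:tight}, the hypotheses of Lemma~\ref{lem:mom}(b) hold, and $z=\sup_{s\le t}m_p(s)$ is finite by Lemma~\ref{lem:mom}(a). Log-convexity gives $m_{p+\gamma-2}\le m_2^\kappa m_p^{1-\kappa}$, and $m_2\le2M_2$ almost everywhere. Hence $z\le M_p+C_pM_2^{1+\kappa}\,t\,z^{1-\kappa}$, and \eqref{eq:elem} yields
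\[
 z\le2M_p+C_pM_2^{\bar p/2}\,t^{1/\kappa}\le C_pM_{\bar p}\,(1+t^{1/\kappa}).
\]
This is the first bound. The second follows by inserting the first, with $p+\gamma$ in place of $p$, into Lemma~\ref{lem:mom}(a).

(c) Here $p+4$ is admissible. Lemma~\ref{lem:mom}(b) at order $p+2$ and Gronwall's lemma give $m_{p+2}(t)\le M_{p+2}\,e^{C_pM_2t}$. Inserting this into Lemma~\ref{lem:mom}(a) finishes the proof.
\end{proof}

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{Theorem}{0}

We state the three general results used above.

\begin{Theorem}[{\cite[Chapter 4, Theorems 5.4 and 3.8, Remark 5.5]{EK86}}]\label{thm:EK}
Let $L$ be a densely defined linear operator on $C_0(\R^m)$ such that $LF(x)\le0$ whenever $F(x)=\sup F\ge0$. Suppose that $F_i\to1$ and $LF_i\to0$ boundedly and pointwise for some $F_i$ in its domain. Then for every initial law the martingale problem for $L$ has a solution with paths in $D(\R_+;\R^m)$.
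\end{Theorem}

\begin{Theorem}[{Aldous' criterion, \cite[Theorem VI.4.5]{JS03}}]\label{thm:aldous}
A sequence of c\`adl\`ag $\R^m$-valued processes $X^{(n)}$ is tight in $D(\R_+;\R^m)$ if the following holds for all $T,\varepsilon>0$. The variables $\sup_{t\le T}|X^{(n)}_t|$ are tight, and
\[
 \lim_{\delta\downarrow0}\,\limsup_{n\to\infty}\,\sup_{\tau,\tau'}\,\Pr\big(|X^{(n)}_{\tau'}-X^{(n)}_\tau|\ge\varepsilon\big)=0,
\]
where $\tau\le\tau'\le\min\{\tau+\delta,T\}$ are stopping times of $X^{(n)}$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorems II.2.42 and III.2.26]{JS03}}]\label{thm:rep}
Let $\lambda$ be an atomless $\sigma$-finite measure on a Polish space $E$. Let $b:\R^m\to\R^m$ be continuous and $c:\R_+\times\R^m\times E\to\R^m$ be Borel. Suppose that for every $k$, $\sup_{|x|\le k}\int|c(t,x,e)|\,\lambda(de)$ is bounded by a locally integrable function of $t$. Let $P$ be a law on $D(\R_+;\R^m)$ under which
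\[
 \psi(x_t)-\int_0^t\Big(b(x_s)\cdot\nabla\psi(x_s)+\int_E\big(\psi(x_s+c(s,x_s,e))-\psi(x_s)\big)\lambda(de)\Big)ds
\]
is a martingale for all $\psi\in C_c^1(\R^m)$. Then some stochastic basis with the usual conditions carries a Poisson random measure $N$ with compensator $ds\,\lambda(de)$ and an adapted process $X$ with law $P$ such that
\[
 X_t=X_0+\int_0^tb(X_s)\,ds+\int_0^t\!\int_Ec(s,X_{s-},e)\,N(ds,de),
\]
where the last integral converges absolutely.
\end{Theorem}

In \cite{JS03} the hypothesis is the local martingale property for bounded $\psi\in C^2$. It follows from the one above by stopping at the exit from a ball, multiplying $\psi$ by cut-off functions and using dominated convergence. The equation there has compensated small jumps. The bound on $c$ allows us to remove the compensation, and on the null set of times where that bound is infinite we may set $c=0$.

\end{document}
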